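\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Hom{{\sf Hom}}
\def\Der{{\sf Der}}
\def\Ker{{\sf Ker}}
\def\VV{\mathcal{V}}
\def\WW{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\Qx{\QQ[\![x]\!]}
\def\len{HR\text{\sf -length}}

\title{HR-length of a free group via skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a subring of $\QQ$. We show that Bousfield's $HR$-localization tower of a non-abelian free group does not stabilize before the ordinal $\omega^\omega$. The previous bound, due to Ivanov and Mikhailov, was $\omega+\omega$. The proof uses skew fields of fractions of group algebras of solvable groups.
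\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\QQ$ or a ring $\ZZ/n$. Bousfield \cite{B75} showed that localizing a space with respect to $H_*(-,R)$ replaces its fundamental group $G$ by a group that depends only on $G$, the $HR$-localization
\begin{equation}
\eta:G\longrightarrow L^RG.
\end{equation}
In \cite{B77} he proved that the transfinite lower $R$-central series $\gamma^R_\alpha(L^RG)$ reaches the trivial subgroup, and he gave an inductive construction of the tower of quotients $L^RG/\gamma^R_\alpha(L^RG)$. The least $\alpha$ with $\gamma_\alpha^R(L^RG)=1$ is called the $HR$-length of $G$. For a finitely generated group, the $\omega$-th term of the tower is the $R$-completion. So the $HR$-length measures how far the localization is from the completion.

The $HR$-length of a non-abelian free group $F$ is not known. The lower bound $\omega+1$ was obtained by Bousfield \cite{B77} for $R=\ZZ$, and by Ivanov and Mikhailov for $R=\ZZ/p$ \cite{IMp} and $R=\QQ$ \cite{IMQ}. The same authors raised the bound to $\omega+2$ for $R=\ZZ$ in \cite{IMlen}, and then to $\omega+\omega$ for all $R\subseteq\QQ$ in \cite{IMpoly}. As far as we know, the last result has not been improved. Our aim is to prove the following.

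\begin{theorem*}
If $R$ is a subring of $\QQ$ and $F$ is a free group of rank at least $2$, then
\[\len(F)\geq\omega^\omega.\]
\end{theorem*}

Here $\omega^\omega$ is the supremum of the ordinals $\omega,\omega^2,\omega^3,\dots$. In fact we show that $L^RF$ has no finite subnormal series with residually nilpotent quotients (Theorem \ref{th:main}). For comparison we include a short proof that the $HR$-length of a countable group is at most $\omega_1$ (Proposition \ref{prop:upper}), a fact that may be known to experts. We do not determine the exact value of the length, and we do not treat $R=\ZZ/n$.

The argument of \cite{IMpoly} climbs the tower of a lamplighter group one central extension at a time. We look instead at the subgroups
\[L^RF\ \supseteq\ \gamma_\omega(L^RF)\ \supseteq\ \gamma_\omega(\gamma_\omega(L^RF))\ \supseteq\ \dots\]
After $n$ steps we are inside $\gamma_{\omega^n}(L^RF)$, so it suffices to show that none of them is trivial. To pass from one subgroup to the next, we substitute two of its elements into the infinite commutator identities of \cite{IMQ}. We detect the result by a derivation into a local module over a solvable group $H$, with the help of a countability argument that also goes back to \cite{IMQ}. This step can be repeated provided that the local modules are torsion-free over $\QQ[H]$, and the main work is to construct such modules. Theorem \ref{th:regular} shows that if they exist for $H$, then they exist for $D\rtimes H$, where $D$ is the skew field of fractions of $\QQ[H]$. Towers of semidirect products of this kind come from the work of Cochran, Orr and Teichner \cite{COT} and of Cochran and Harvey \cite{CH}.

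\section{\texorpdfstring{$HR$}{HR}-localization and the transfinite lower central series}

\subsection{\texorpdfstring{$HR$}{HR}-local groups}
Throughout, $R$ is a subring of $\QQ$ and $[g,g']=gg'g^{-1}g'^{-1}$. For a normal subgroup $N$ of $G$, let $[N,G]_R$ be the kernel of $N\to (N/[N,G])\otimes R$. It consists of those $y\in N$ for which $y^k\in[N,G]$ for some integer $k$ invertible in $R$. We put $\gamma_1^RG=G$ and $\gamma^R_{\alpha+1}G=[\gamma^R_\alpha G,G]_R$, and take intersections at limit ordinals. The symbol $\gamma_\alpha$ without a superscript always means the ordinary series $\gamma_\alpha^\ZZ$. Clearly $\gamma_\alpha G\subseteq\gamma_\alpha^RG$.

An \emph{$HR$-map} is a homomorphism that induces an isomorphism on $H_1(-,R)$ and an epimorphism on $H_2(-,R)$. A group $L$ is \emph{$HR$-local} if $\Hom(-,L)$ takes $HR$-maps to bijections. Every $H\ZZ$-map is an $HR$-map and every $HR$-map is an $H\QQ$-map. Hence $H\QQ$-local groups are $HR$-local, and $HR$-local groups are $H\ZZ$-local. We use the following results.
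\begin{enumerate}
\item[(B1)] Every group $G$ has a functorial $HR$-map $\eta:G\to L^RG$ to an $HR$-local group, and $\gamma^R_\alpha(L^RG)=1$ for some $\alpha$ \cite{B75}, \cite[\S 3]{B77}.
\item[(B2)] The class of $H\ZZ$-local groups contains all nilpotent groups and is closed under limits, in particular under kernels \cite[Theorem 3.10]{B77}.
\item[(B3)] For finite $n$ the map $G/\gamma_nG\to L^\ZZ G/\gamma_n(L^\ZZ G)$ is an isomorphism \cite{St}. If $G$ is finitely generated, the resulting map $L^\ZZ G\to\varprojlim G/\gamma_nG$ is onto \cite[Proposition 3.14]{B77}.
\end{enumerate}

\subsection{Iterations of \texorpdfstring{$\gamma_\omega$}{gamma-omega}}
For a group $G$ define characteristic subgroups
\begin{equation}
G_{[0]}=G,\qquad G_{[n+1]}=\gamma_\omega(G_{[n]}).
\end{equation}

\begin{lemma}\label{lem:depth}
We have $G_{[n]}\subseteq\gamma_{\omega^n}G$ for all $n\geq0$. If $G$ is $H\ZZ$-local, then so is every $G_{[n]}$.
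\end{lemma}
\begin{proof}
Write $\gamma_\alpha=\gamma_\alpha G$. We prove the inclusion by induction on $n$, together with
\begin{equation}\label{eq:speed}
[\gamma_\alpha,G_{[n]}]\subseteq\gamma_{\alpha+\omega^n}\qquad\text{for all }\alpha\geq1.
\end{equation}
Both are clear for $n=0$. Assume \eqref{eq:speed} and put $N=G_{[n]}$. The three subgroups lemma gives
\[[\gamma_\alpha,\gamma_{j+1}N]\subseteq[[\gamma_\alpha,\gamma_jN],N]\cdot[[\gamma_\alpha,N],\gamma_jN].\]
By induction on $j$ we get $[\gamma_\alpha,\gamma_jN]\subseteq\gamma_{\alpha+\omega^n\cdot j}$ for all $\alpha$ and all finite $j\geq 1$. Intersecting over $j$ gives \eqref{eq:speed} for $n+1$. Moreover $\gamma_{j+1}N\subseteq[\gamma_1,\gamma_jN]\subseteq\gamma_{1+\omega^n\cdot j}$, so $\gamma_\omega N\subseteq\gamma_{\omega^{n+1}}$.

The last assertion follows from (B2), since $\gamma_\omega N=\Ker(N\to\varprojlim N/\gamma_jN)$.
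\end{proof}

\subsection{Countable groups}
The next proposition is not used in the rest of the paper. Its proof relies on the boundedness theorem \cite[\S 31.A]{Ke}: the order types in an analytic set of well-orderings of $\NN$ are bounded by a countable ordinal.

\begin{proposition}\label{prop:upper}
If $G$ is countable, then $\len(G)\leq\omega_1$.
\end{proposition}
\begin{proof}
Put $L=L^RG$ and let $\alpha<\omega_1$. We claim that every countable subset of $L$ lies in a countable subgroup $\Gamma\supseteq\eta(G)$ such that $G\to\Gamma$ is an $HR$-map and $\gamma^R_\beta\Gamma=\Gamma\cap\gamma^R_\beta L$ for all $\beta\leq\alpha$. Let $\Gamma_0$ be generated by the subset and $\eta(G)$. Choose countable subgroups $\Gamma_0\subseteq\Gamma_1\subseteq\dots$ such that every class in $H_1(\Gamma_k,R)$ or $H_2(\Gamma_k,R)$ that dies in $L$ already dies in $\Gamma_{k+1}$, and
\[\Gamma_k\cap\gamma^R_{\beta+1}L\subseteq[\Gamma_{k+1}\cap\gamma^R_\beta L,\Gamma_{k+1}]_R\qquad(\beta<\alpha).\]
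This is possible because at each step there are countably many requirements, and each is met by adding finitely many generators. Put $\Gamma=\bigcup\Gamma_k$. Then $H_i(\Gamma,R)\to H_i(L,R)$ is injective for $i=1,2$, so $G\to\Gamma$ is an $HR$-map. The equality $\gamma^R_\beta\Gamma=\Gamma\cap\gamma^R_\beta L$ follows by induction on $\beta$.

Let $y\in\gamma^R_{\omega_1}L$. Fix a subgroup $\Gamma_*\ni y$ as in the claim. Let $\mathcal S$ be the set of linear orders $\prec$ on $\NN$ for which there are a countable group $\Gamma$, an $HR$-map $j:\Gamma_*\to\Gamma$ and normal subgroups $N_i\ni j(y)$ of $\Gamma$, $i\in\NN$, such that $N_i\subseteq[N_k,\Gamma]_R$ whenever $k\prec i$. These data can be coded by subsets of fixed countable sets. If homology is computed from the bar complex, all the conditions quantify only over countable sets, so they are Borel. Hence $\mathcal S$ is analytic. By the claim, applied to the subset $\Gamma_*$, it contains well-orderings of all infinite countable types. Therefore it contains an order with an infinite descending sequence $i_1\succ i_2\succ\dots$.

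For the corresponding data, the increasing union $N=\bigcup_kN_{i_k}$ satisfies $N=[N,\Gamma]_R$. Since $L$ is $HR$-local, there is $f:\Gamma\to L$ such that $fj$ is the inclusion. By induction $f(N)\subseteq\gamma^R_\beta L$ for all $\beta$. So $y=fj(y)=1$ by (B1).
\end{proof}

\section{Local modules}

By a $G$-module we mean a left $\QQ[G]$-module. From here on, unadorned tensor products are over $\QQ$ and carry the diagonal action. The next definition is a variant of Bousfield's notion of an $H\ZZ$-local module \cite{B75,B77}. The lemmas of this section are the counterparts of standard facts of his theory.

\begin{definition}[Local module]
A $G$-module $M$ is \emph{local} if the sequence
\[\Hom_G(P_0,M)\to\Hom_G(P_1,M)\to\Hom_G(P_2,M)\]
is exact for every complex of free $G$-modules $P_2\to P_1\overset{\partial}\to P_0$ whose complex of coinvariants $(P_2)_G\to(P_1)_G\to(P_0)_G$ is exact.
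\end{definition}

\begin{lemma}\label{lem:closure}
Modules with trivial action are local. Products of local modules are local, and so are restrictions of local modules along group homomorphisms. If $M=M^0\supseteq M^1\supseteq\dots$ are submodules such that $M=\varprojlim M/M^n$ and all $M^n/M^{n+1}$ are local, then $M$ is local.
\end{lemma}
\begin{proof}
The first two assertions are immediate. The third holds because induction along a homomorphism preserves free modules and coinvariants. For the last one, let $f:P_1\to M$ vanish on the image of $P_2$. Since $M^n/M^{n+1}$ is local and $P_0$ is free, we can successively choose $g_n:P_0\to M^n$ so that $f-(g_0+\dots+g_n)\partial$ takes values in $M^{n+1}$. Then $f=(\sum g_n)\partial$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $M$ be a local $G$-module.
\begin{enumerate}
\item If $Y_G=0$, then $\Hom_G(Y,M)=0$. In particular, $M_G\neq0$ if $M\neq0$.
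\item If $Y'\subseteq Y$ and $H_1(G,Y/Y')=0$, then every homomorphism $Y'\to M$ extends to $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the definition to $P_1\to P_0\to0$, where $P_*$ is a free resolution of $Y$. For (2), apply it to a free resolution of $Y/Y'$ to get ${\sf Ext}^1_G(Y/Y',M)=0$.
\end{proof}

A derivation is a map $d:G\to M$ with $d(gg')=d(g)+gd(g')$. If the actions of $g$ and $g'$ on $M$ commute, then
\begin{equation}\label{eq:comm}
d([g,g'])=(g-1)d(g')-(g'-1)d(g).
\end{equation}

\begin{lemma}\label{lem:der}
Let $M$ be a local $G$-module.
\begin{enumerate}
\item Every $H\QQ$-map $\Gamma\to G$ induces a bijection $\Der(G,M)\to\Der(\Gamma,M)$.
\item If the group $G$ is $H\QQ$-local, then so is $M\rtimes G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Realize the map by a CW-pair $(K(G,1),K(\Gamma,1))$. Its relative chains with coefficients in $\QQ[G]$ form a complex of free $G$-modules. The coinvariants of this complex compute the rational homology of the pair, which vanishes in degrees $\leq2$. Hence the cohomology of the pair with coefficients in $M$ vanishes in degrees $\leq2$, and $H^i(G,M)\cong H^i(\Gamma,M)$ for $i=0,1$. Now apply the five lemma to the natural exact sequence
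\[0\to H^0(-,M)\to M\to\Der(-,M)\to H^1(-,M)\to0.\]

(2) A homomorphism to $M\rtimes G$ is a homomorphism to $G$ together with a derivation into the restricted module $M$. So the assertion follows from (1) and Lemma \ref{lem:closure}.
\end{proof}

\section{Skew fields of ordered solvable groups}\label{sec:fields}

\subsection{Fractions and signs}
An order on a group will always be total and invariant on both sides. For an ordered group $\Gamma$ and a skew field $E$, the formal sums $\sum_{g\in\Gamma}e_gg$ with $e_g\in E$ and well-ordered support form the Malcev--Neumann skew field $E(\!(\Gamma)\!)$, in which $E$ commutes with $\Gamma$ \cite{Ne}. In particular, $\QQ[\Gamma]$ is a domain.

Suppose that $\Gamma$ is also solvable. By Tamari's theorem (see \cite{Ba}), a group algebra of an amenable group that has no zero divisors is a left and right Ore domain. So $\QQ[\Gamma]$ has a skew field of fractions $K(\Gamma)$, which is flat over $\QQ[\Gamma]$ on both sides. Every embedding of $\QQ[\Gamma]$ in a skew field extends uniquely to $K(\Gamma)$. Thus $K(\Gamma)\subseteq\QQ(\!(\Gamma)\!)$, and an injective homomorphism $\Gamma\to\Gamma'$ of such groups induces an embedding $K(\Gamma)\to K(\Gamma')$.

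The \emph{sign} of a non-zero element of $K(\Gamma)$ is the sign of its coefficient at the least element of its support. The sign is multiplicative. A non-empty sum of elements of the same sign is non-zero and has that sign. An order-preserving injective homomorphism $\Gamma\to\Gamma'$ induces an embedding that preserves signs.

A $\Gamma$-module $M$ is \emph{torsion-free} if every non-zero element of $\QQ[\Gamma]$ acts on it injectively. In this case we regard $M$ as a submodule of the vector space $K(\Gamma)\otimes_{\QQ[\Gamma]}M$.

\subsection{The skew fields \texorpdfstring{$K_n$}{Kn}}
For the rest of the section $H$ is an ordered solvable group and $D=K(H)$. Number the coordinates of $H^{n+1}$ by $0,1,\dots,n$, and order this group lexicographically, comparing the coordinate $0$ first. Put
\begin{equation}
\Lambda_n=\QQ[H^{n+1}],\qquad K_n=K(H^{n+1}).
\end{equation}
Left multiplication through the diagonal $H\to H^{n+1}$ makes $K_n$ a left $D$-vector space, and in particular an $H$-module. The submodule $\Lambda_n$ is a free $H$-module.

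The inclusion of the $i$-th factor induces an embedding $D\to K_n$, $s\mapsto s^{(i)}$, with image $D^{(i)}$. Let $E_i\subseteq K_n$ be the skew field of the subgroup on which the $i$-th coordinate is trivial. Define $E_{ij}$ in the same way for two coordinates $i\neq j$. The elements of $D^{(i)}$ commute with those of $E_i$. We make $E_i$ an $H$-module by identifying it with $K_{n-1}$. A product of two subspaces of $K_n$ means the span of the products of their elements. For $n\geq1$ set
\begin{equation}
B_n=D^{(1)}E_1+\dots+D^{(n)}E_n\subseteq K_n.
\end{equation}
This is an $H$-submodule. It contains $\Lambda_n$ and is stable under right multiplication by $\Lambda_n$.

\begin{lemma}\label{lem:B}
Let $n\geq1$.
\begin{enumerate}
\item Multiplication gives isomorphisms of $H$-modules $D\otimes E_i\cong D^{(i)}E_i$. In particular, the multiplication map $D^{(0)}\otimes\dots\otimes D^{(n)}\to K_n$ is injective.
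\item $H_1(H,B_n/\Lambda_n)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$. Separating the $i$-th coordinate, we embed $\Lambda_n$, and hence $K_n$, in $E_i(\!(H)\!)$. The elements of $E_i$ become constants, and $D^{(i)}$ goes into $\QQ(\!(H)\!)$. We make the following observation.
\begin{itemize}
\item[$(*)$] Let $s_1,\dots,s_k\in D$ be linearly independent over $\QQ$, and let $y_1,\dots,y_k\in E_i$. If all coefficients of the series $\sum_ls_l^{(i)}y_l$ lie in a $\QQ$-subspace $Y\subseteq E_i$, then all $y_l$ lie in $Y$.
\end{itemize}
Indeed, let $\ell:E_i\to\QQ$ be any linear map that vanishes on $Y$. Applying it to the coefficients we get $\sum_l\ell(y_l)s_l=0$, so $\ell(y_l)=0$ for all $l$.

Taking $Y=0$ we obtain the first assertion of (1). The second follows by induction on $n$.

To prove (2), put $T_i=D^{(i)}E_i$ and consider the submodule $Y_i=\sum_{1\leq j<i}D^{(j)}E_{ij}$ of $E_i$. We claim that
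\begin{equation}\label{eq:intersection}
T_i\cap(T_1+\dots+T_{i-1})=D^{(i)}Y_i.
\end{equation}
The inclusion $\supseteq$ holds because $D^{(i)}E_{ij}\subseteq E_j$. Conversely, for $j\neq i$ our embedding takes $E_j$ into $E_{ij}(\!(H)\!)$, while $D^{(j)}$ consists of constants. So the elements of $T_1+\dots+T_{i-1}$ have all their coefficients in $Y_i$, and $(*)$ gives the inclusion $\subseteq$.

By (1) we can identify $T_1$ with $D\otimes E_1$ and $\Lambda_n$ with $\QQ[H]\otimes\Lambda_{n-1}$. By \eqref{eq:intersection}, the filtration
\[\Lambda_n\subseteq\QQ[H]\otimes E_1\subseteq T_1\subseteq T_1+T_2\subseteq\dots\subseteq B_n\]
has the successive quotients
\[\QQ[H]\otimes(E_1/\Lambda_{n-1}),\qquad(D/\QQ[H])\otimes E_1,\qquad D\otimes(E_i/Y_i)\quad(2\leq i\leq n).\]
In each of them one of the factors is flat over $\QQ[H]$, being either free or a $D$-vector space. Since $H_1(H,A\otimes A')\cong{\sf Tor}_1^{\QQ[H]}(A,A')$, where $A$ is made a right module by inversion, all these quotients have trivial $H_1$. This proves (2).
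\end{proof}

\subsection{The shuffle action of \texorpdfstring{$D\rtimes H$}{the affine group}}
Write $[n]=\{1,\dots,n\}$. Let $\VV_n\subseteq K_n$ be the set of elements fixed by all permutations of the coordinates in $[n]$. The coordinate $0$ is not permuted. Then $\VV_n$ is a $D$-subspace and $\VV_0=D$. For a $k$-element subset $S\subseteq[n]$, let $\xi\mapsto\xi_S$ be the embedding $K_k\to K_n$ that keeps the coordinate $0$ and puts the coordinates $1,\dots,k$ at the positions $S$ in increasing order. In analogy with the usual shuffle product of symmetric functions, we define
\begin{equation}
s*\xi=\sum_{i=1}^ns^{(i)}\xi_{[n]\setminus\{i\}}\ \in\ \VV_n\cap B_n\qquad(s\in D,\ \xi\in\VV_{n-1}).
\end{equation}
This operation is $\QQ$-bilinear. Since elements placed in different coordinates commute, we have
\begin{equation}\label{eq:shuffle}
h(s*\xi)=(hs)*(h\xi),\qquad s*(s'*\xi)=s'*(s*\xi).
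\end{equation}

Let $G=D\rtimes H$, with the product $(s,h)(s',h')=(s+hs',hh')$. This group is solvable. It is ordered by declaring $(s,h)$ positive if $h>1$, or if $h=1$ and $s$ has positive sign. By \eqref{eq:shuffle}, the formula
\begin{equation}\label{eq:action}
(s,h)\,\xi=\sum_{j\geq0}\frac1{j!}(s*)^j(h\xi)
\end{equation}
defines an action of $G$ on $\prod_n\VV_n$. An element $r\in\QQ[G]$ acts as a sum $\sum_{j\geq0}r_j$, where $r_j$ maps each $\VV_n$ to $\VV_{n+j}$.

\begin{lemma}\label{lem:leading}
For every non-zero $r\in\QQ[G]$ there is $j\geq 0$ such that $r_i=0$ for $i<j$ and $r_j$ is injective on every $\VV_n$.
\end{lemma}
\begin{proof}
Write $r=\sum c_{s,h}(s,h)$ with $c_{s,h}\in\QQ$, and put
\[\rho_j=\sum_{s,h}c_{s,h}\,h^{(0)}s^{(1)}\cdots s^{(j)}\in K_j.\]
For a $j$-element subset $S\subseteq[n+j]$, consider the homomorphism $H^{j+1}\to H^{n+j+1}$ that sends $(h_0,\dots,h_j)$ to the tuple with $h_1,\dots,h_j$ at the positions $S$, in increasing order, and $h_0$ at all other positions. Let $\iota_S:K_j\to K_{n+j}$ be the induced embedding. For $\xi\in\VV_n$ we have
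\[\frac1{j!}(s*)^j\xi=\sum_{|S|=j}\Big(\prod_{i\in S}s^{(i)}\Big)\xi_{[n+j]\setminus S},\]
and therefore
\begin{equation}\label{eq:rj}
r_j\xi=\sum_{|S|=j}\iota_S(\rho_j)\,\xi_{[n+j]\setminus S}.
\end{equation}

Suppose that all $\rho_j$ vanish. By Lemma \ref{lem:B}(1), $\sum_sc_{s,h}s^{\otimes j}=0$ for all $h$ and all $j\geq0$. Choose a $\QQ$-linear map $\ell:D\to\QQ$ that takes distinct values on the finitely many $s$ occurring in $r$. Then $\sum_sc_{s,h}\ell(s)^j=0$ for all $j\geq 0$. The Vandermonde determinant gives $r=0$, a contradiction.

Let $j$ be minimal with $\rho_j\neq0$. By \eqref{eq:rj}, $r_i=0$ for $i<j$. The embeddings $\iota_S$ and $\xi\mapsto\xi_{[n+j]\setminus S}$ are induced by order-preserving homomorphisms. For $\iota_S$ this uses the fact that the coordinate $0$ is compared first. So for $\xi\neq0$ all summands in \eqref{eq:rj} have the same sign, namely the product of the signs of $\rho_j$ and $\xi$. Hence $r_j\xi\neq0$.
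\end{proof}

\section{Regular groups}

\begin{definition}[Regular group]
A group $H$ is \emph{regular} if it is countable, solvable and orderable, and there is a non-zero torsion-free local $H$-module.
\end{definition}

The trivial group is regular. In this section $H$ is a regular group with a fixed order, and we keep the notation of Section \ref{sec:fields}. Call an $H$-module \emph{embeddable} if it embeds in a torsion-free local module. Embeddable modules are closed under submodules and products, and hence under direct sums. A non-zero torsion-free module contains a copy of $\QQ[H]$, so all free $H$-modules are embeddable.

\begin{lemma}\label{lem:embeddable}
The $H$-module $B_n$ is embeddable for every $n\geq1$.
\end{lemma}
\begin{proof}
Embed the free module $\Lambda_n$ in a torsion-free local module $M$. By Lemmas \ref{lem:B}(2) and \ref{lem:extension}(2), the embedding extends to a homomorphism $f:B_n\to M$. Right multiplication by $\Lambda_n$ commutes with the action of $H$, so
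\[B_n\longrightarrow\prod_{\lambda\in\Lambda_n}M,\qquad y\mapsto(f(y\lambda))_\lambda\]
is a homomorphism of $H$-modules. For $y\neq0$ the right Ore condition provides $\lambda$ with $0\neq y\lambda\in\Lambda_n$, and then $f(y\lambda)\neq0$. So this homomorphism is injective.
\end{proof}

Let $M$ be an $H$-module, and let $\sigma:M\to D$ and $\beta:D\otimes D\to M$ be homomorphisms of $H$-modules. We denote by $T(\sigma,\beta)$ the space $M\oplus M$ with the action of $G=D\rtimes H$ given by
\begin{equation}\label{eq:T}
(s,h)(m,z)=\big(hm,\ hz+\beta(s\otimes\sigma(hm))\big).
\end{equation}
It is an extension of $M$ by $M$, where $G$ acts on $M$ through $H$. So it is local if $M$ is.

\begin{theorem}\label{th:regular}
If $H$ is regular, then $G=K(H)\rtimes H$ is regular. Moreover, if $M$ is a torsion-free local $H$-module, then for all $\sigma$ and $\beta$ the module $T(\sigma,\beta)$ is a quotient of a torsion-free local $G$-module.
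\end{theorem}
\begin{proof}
The group $G$ is countable, solvable and orderable. So the first assertion follows from the second, applied to some $M\neq0$ with $\sigma=0$ and $\beta=0$.

We will choose sets $J_0,J_1,\dots$ and put
\[\WW_n=\bigoplus_{k=0}^n(\VV_{n-k})^{\oplus J_k}.\]
Thus $\WW_*$ is a direct sum of shifted copies of $\VV_*$. The operators $s*$ act on it summand by summand. They map $\WW_{n-1}$ to the part $\WW_n'$ of $\WW_n$ formed by the summands with $k<n$. Together with the sets $J_n$ we construct local $H$-submodules $X_n\subseteq\WW_n$ such that
\begin{equation}\label{eq:sandwich}
s*\WW_{n-1}\subseteq X_n\qquad(s\in D,\ n\geq1).
\end{equation}

Let $J_0$ be a basis of $D\otimes_{\QQ[H]}M$. We identify this space with $\WW_0$ and put $X_0=M$. Suppose that $n\geq1$ and $J_0,\dots,J_{n-1}$ have been chosen, so that $\WW_{n-1}$ and $\WW'_n$ are defined. Let $A_n\subseteq\WW_n'$ be the $\QQ$-span of all $s*\xi$ with $s\in D$ and $\xi\in\WW_{n-1}$. It is an $H$-submodule of a direct sum of copies of $B_1,\dots,B_n$. By Lemma \ref{lem:embeddable} we can embed it in a torsion-free local module $X_n$. Since $D$ is flat, $D\otimes_{\QQ[H]}A_n$ is a $D$-subspace both of $\WW_n'$ and of $D\otimes_{\QQ[H]}X_n$. Let $J_n$ be a basis of a complement to it in the latter space. We obtain embeddings
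\[X_n\subseteq D\otimes_{\QQ[H]}X_n=(D\otimes_{\QQ[H]}A_n)\oplus D^{\oplus J_n}\subseteq\WW_n'\oplus D^{\oplus J_n}=\WW_n,\]
whose composite is the identity on $A_n$. This gives \eqref{eq:sandwich}.

For $n=1$ we make a particular choice of $X_1$. By Lemma \ref{lem:B}(1), the operation $*$ gives an isomorphism $D\otimes\WW_0\cong A_1$. Extend $\sigma$ to a $D$-linear map $\WW_0\to D$, and define $\beta':A_1\to M$ by $\beta'(s*\xi)=\beta(s\otimes\sigma(\xi))$. Take any embedding $\epsilon:A_1\to X_1'$ in a torsion-free local module. We use $X_1=X_1'\oplus M$ with the embedding $(\epsilon,\beta')$.

Formula \eqref{eq:action} makes $\prod_n\WW_n$ a $G$-module. This module is torsion-free. Indeed, let $0\neq r\in\QQ[G]$ and take $j$ as in Lemma \ref{lem:leading}. If $\xi_n$ is the lowest non-zero component of $\xi$, then the component of $r\xi$ in degree $n+j$ is $r_j\xi_n\neq0$.

By \eqref{eq:sandwich}, $X=\prod_nX_n$ is a $G$-submodule of $\prod_n\WW_n$, so it is torsion-free too. It is complete with respect to the submodules $\prod_{k\geq n}X_k$. The successive quotients are the modules $X_n$, on which $G$ acts through $H$. Hence $X$ is local by Lemma \ref{lem:closure}. Finally, comparing \eqref{eq:action} with \eqref{eq:T}, we see that the projection
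\[X\longrightarrow X_0\oplus X_1=M\oplus X_1'\oplus M\longrightarrow M\oplus M\]
is an epimorphism of $G$-modules $X\to T(\sigma,\beta)$.
\end{proof}

\section{\texorpdfstring{$HR$}{HR}-localization of a free group}

In this section $F$ is the free group on $a,b$, and
\begin{equation}
L=L^RF,\qquad\EE=L^\ZZ F.
\end{equation}
Elements of $F$ and their images in $L$ and $\EE$ are denoted by the same letters. The maps $F\to L$ and $F\to\EE$ are $H\QQ$-maps. So Lemma \ref{lem:der}(1) has the following consequence, which we use repeatedly: \emph{there is exactly one derivation from $L$, or from $\EE$, to a local module with prescribed values at $a$ and $b$.}

\subsection{Elements of \texorpdfstring{$\gamma_\omega\EE$}{the omega-th term}}
Let $C=\langle c\rangle$ be an infinite cyclic group. By (B2) there is a homomorphism $\EE\to C$ with $a\mapsto c$ and $b\mapsto1$. Embed $\QQ[C]$ in $\Qx$ by $c\mapsto1+x$. By Lemma \ref{lem:closure}, $\Qx$ is a local module over $C$, and hence over $\EE$. Let $\delta:\EE\to\Qx$ be the derivation with $\delta(a)=0$ and $\delta(b)=1$. Put
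\begin{equation}
\mathcal P=\{(U,V)\in\gamma_2\EE\times\gamma_2\EE\mid[a,U][b,V]\in\gamma_\omega\EE\}.
\end{equation}
The next lemma is a form of \cite[Proposition 4.1]{IMQ}. We recall the proof in our conventions.

\begin{lemma}\label{lem:pairs}
We have $\delta(U)=0$ for all $(U,V)\in\mathcal P$, and the set $\{\delta(V)\mid(U,V)\in\mathcal P\}$ is uncountable.
\end{lemma}
\begin{proof}
The derivation $\delta$ is additive on $\gamma_2\EE$, and \eqref{eq:comm} gives $\delta(\gamma_n\EE)\subseteq x^{n-1}\Qx$. So for $(U,V)\in\mathcal P$ we have $0=\delta([a,U][b,V])=x\delta(U)$, whence $\delta(U)=0$.

Consider the graded Lie ring with components ${\sf gr}_n=\gamma_nF/\gamma_{n+1}F$. Since $a$ and $b$ generate $F$, the map
\begin{equation}\label{eq:gr}
{\sf gr}_n\oplus{\sf gr}_n\longrightarrow{\sf gr}_{n+1},\qquad(A,B)\mapsto[a,A]+[b,B]
\end{equation}
is onto. Start with $U_2=V_2=1$. Suppose that $U_n,V_n\in\gamma_2F$ satisfy $[a,U_n][b,V_n]\in\gamma_{n+1}F$. For $A,B\in\gamma_nF$ we have
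\[[a,U_nA][b,V_nB]\equiv[a,U_n][b,V_n]\cdot[a,A][b,B]\mod\gamma_{n+2}F.\]
Choose $A,B$ so that this element lies in $\gamma_{n+2}F$, and put $U_{n+1}=U_nA$ and $V_{n+1}=V_nB$. By (B3), for any sequence of such choices there are $U,V\in\EE$ congruent to $U_n,V_n$ modulo $\gamma_n\EE$ for all $n$. Then $(U,V)\in\mathcal P$ and $\delta(V)\equiv\delta(V_{n+1})$ modulo $x^n$.

Put $b_0=b$ and $b_{i+1}=[a,b_i]$, so that $\delta(b_i)=x^i$. In the Lie ring, the Jacobi identity gives
\[\Big[a,\sum_{i=0}^{k-1}(-1)^i[b_i,b_{2k-1-i}]\Big]=[b,b_{2k}]\qquad(k\geq1).\]
So for $n=2k+1$ the kernel of \eqref{eq:gr} contains a pair whose second entry is the class of $b_{2k}$. Hence at each odd step $n\geq3$ there are two choices that give different values of $\delta(V_{n+1})$ modulo $x^n$. This yields $2^{\aleph_0}$ values of $\delta(V)$.
\end{proof}

\subsection{Admissible homomorphisms}
Regular groups need not be $H\QQ$-local, so we keep track of a local group lying over each of them.

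\begin{definition}[Admissible homomorphism]
A homomorphism $\varphi:L\to H$ is \emph{admissible} if $H$ is regular, $\varphi(a)\neq1$, and $\varphi$ factors as
\[L\overset{\tilde\varphi}\longrightarrow\tilde H\longrightarrow H,\]
where $\tilde H$ is $H\QQ$-local and the subgroups $\Ker(\tilde\varphi\eta)$ and $\Ker(\varphi\eta)$ of $F$ coincide. An element $g\in L$ is \emph{visible} if $\varphi(g)\neq1$ for some admissible $\varphi$.
\end{definition}

The additive group $\QQ$ is regular and $H\QQ$-local, by Theorem \ref{th:regular} and Lemma \ref{lem:der}(2) for the trivial group. So the homomorphism $L\to\QQ$ with $a\mapsto1$ and $b\mapsto0$ is admissible, and $a$ is visible.

\begin{lemma}\label{lem:admissible}
Let $\varphi:L\to H$ be admissible, let $M$ be a local $H$-module, and let $d:L\to M$ be a derivation with $d(a)=0$. Let $\pi:M\to K(H)$ be a homomorphism of $H$-modules with $\pi d(b)\neq0$. Then $(\pi d,\varphi):L\to K(H)\rtimes H$ is admissible.
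\end{lemma}
\begin{proof}
The target is regular by Theorem \ref{th:regular}, and the image of $a$ is non-trivial. The homomorphism factors through $(d,\tilde\varphi):L\to M\rtimes\tilde H$, whose target is $H\QQ$-local by Lemma \ref{lem:der}(2). For $g\in F$ we have $d(g)=r\,d(b)$ with $r\in\QQ[H]$. If $\pi d(g)=0$, then $r=0$ and so $d(g)=0$. Hence the two homomorphisms have the same kernel on $F$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $N$ be a normal subgroup of $L$ which is an $H\ZZ$-local group. If $N$ contains a visible element, then so does $\gamma_\omega N$.
\end{proposition}
\begin{proof}
Take $u\in N$ and an admissible $\varphi:L\to H$ with $t=\varphi(u)\neq1$. Put $D=K(H)$. Fix a torsion-free local $H$-module $M$ and a non-zero element $m_0\in M$. Let $d:L\to M$ be the derivation with $d(a)=0$ and $d(b)=m_0$.

\emph{Step 1: a second element of $N$.} Since $H$ is solvable, $S=\Ker(\varphi\eta)$ is a non-trivial free group. Choose $y\in S\setminus[S,S]$, and let $y_a,y_b$ be the images of its Fox derivatives in $\ZZ[F/S]\subseteq\QQ[H]$. By the theorem of Magnus \cite{Ma} (see also \cite{Fo}), an element of $S$ whose Fox derivatives all vanish in $\ZZ[F/S]$ lies in $[S,S]$. So $y_a$ and $y_b$ are not both zero. We also have
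\[y_a(\varphi(a)-1)+y_b(\varphi(b)-1)=\varphi(y)-1=0.\]
Since $\QQ[H]$ is a domain and $\varphi(a)\neq1$, it follows that $y_b\neq0$. Put $v=[u,y]\in N$. By admissibility $\tilde\varphi(y)=1$, so $\tilde\varphi(v)=1$. By \eqref{eq:comm},
\begin{equation}
d(v)=s\,m_0,\qquad\text{where }s=(t-1)y_b\in\QQ[H]\setminus\{0\}.
\end{equation}

\emph{Step 2: an element of $\gamma_\omega N$.} Since $N$ is $H\ZZ$-local, there is a homomorphism $\psi:\EE\to N$ with $\psi(a)=u$ and $\psi(b)=v$. The homomorphism $\tilde\varphi\psi$ agrees on $F$ with the composite $\EE\to C\to\tilde H$, where $c\mapsto\tilde\varphi(u)$. They are equal because $\tilde H$ is $H\ZZ$-local. So $\varphi\psi$ is trivial on $\gamma_2\EE$, and $\EE$ acts on $M$ through $C$, with $c$ acting as $t$.

Multiplication by $x$ is bijective on $\Qx/\QQ[C]$, so this $C$-module has trivial $H_0$ and $H_1$. By Lemma \ref{lem:extension}(2) there is a homomorphism of $C$-modules
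\[\theta:\Qx\longrightarrow M,\qquad\theta(1)=s\,m_0.\]
It is injective. Indeed, suppose that $\theta(f)=0$ with $f\neq0$. The homomorphism $f'\mapsto\theta(f'f)$ vanishes on $\QQ[C]$, so it is zero by Lemma \ref{lem:extension}(1). Some power $x^j$ is a multiple of $f$. Hence $(t-1)^js\,m_0=0$, which is impossible in a torsion-free module.

The derivation $d\psi-\theta\delta:\EE\to M$ vanishes at $b$. By uniqueness, it is the composite of $\EE\to C$ and the derivation $C\to M$ with $c\mapsto d(u)$. Therefore $d\psi=\theta\delta$ on $\gamma_2\EE$. The line $Dm_0\subseteq D\otimes_{\QQ[H]}M$ is countable. So by Lemma \ref{lem:pairs} there is $(U,V)\in\mathcal P$ such that $m_1=\theta\delta(V)$ does not lie in $Dm_0$. The elements $g_1=\psi(U)$ and $g_2=\psi(V)$ satisfy
\begin{equation}\label{eq:g}
\varphi(g_1)=\varphi(g_2)=1,\qquad d(g_1)=0,\qquad d(g_2)=m_1.
\end{equation}
We will show that the following element is visible:
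\begin{equation}
w=[u,g_1][v,g_2]=\psi([a,U][b,V])\in\gamma_\omega N.
\end{equation}

\emph{Step 3: a derivation that does not vanish at $w$.} The elements $m_0,m_1$ are linearly independent over $D$. So there are homomorphisms of $H$-modules $\pi,\sigma:M\to D$ with
\[\pi(m_0)=1,\qquad\pi(m_1)=0,\qquad\sigma(m_1)=1.\]

Let $Y\subseteq D\otimes D$ be the $H$-submodule generated by $s\otimes1$. It is free on this element, because the tensors $hs\otimes h$, $h\in H$, are linearly independent over $\QQ$. Let $p\mapsto\bar p$ be the anti-automorphism of $D$ that extends $h\mapsto h^{-1}$. The map $p\otimes q\mapsto\bar pq$ factors through $(D\otimes D)_H$ and sends $s\otimes1$ to $\bar s\neq0$. So $Y_H\to(D\otimes D)_H$ is injective. Also $H_1(H,D\otimes D)=0$ by flatness, and hence $H_1(H,(D\otimes D)/Y)=0$. By Lemma \ref{lem:extension} we can choose $z_0\in M$ with non-zero image in $M_H$, and then a homomorphism
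\[\beta:D\otimes D\longrightarrow M,\qquad\beta(s\otimes1)=z_0.\]

Put $G=D\rtimes H$ and $\varphi'=(\pi d,\varphi):L\to G$. By Lemma \ref{lem:admissible}, $\varphi'$ is admissible. We have $\varphi'(v)=(s,1)$, and \eqref{eq:g} shows that $\varphi'(g_1)$ and $\varphi'(g_2)$ are trivial. Let $L$ act through $\varphi'$ on the local module $T=T(\sigma,\beta)$. Let $e:L\to T$ be the derivation with $e(a)=0$ and $e(b)=(m_0,0)$. By uniqueness, its first component is $d$. Thus $e(g_1)=(0,z_1)$ and $e(g_2)=(m_1,z_2)$ for some $z_1,z_2\in M$. Since $g_1$ and $g_2$ act trivially on $T$, formulas \eqref{eq:comm} and \eqref{eq:T} give
\begin{equation}
e(w)=(u-1)e(g_1)+(v-1)e(g_2)=\big(0,\ (t-1)z_1+z_0\big).
\end{equation}
The second component has non-zero image in $M_H$. So $e(w)\neq0$.

\emph{Step 4: $w$ is visible.} By Theorem \ref{th:regular} there is an epimorphism $X\to T$, where $X$ is a torsion-free local $G$-module. Let $e':L\to X$ be a derivation such that $e'(a)=0$ and $e'(b)$ is a preimage of $e(b)$. By uniqueness $e'$ lifts $e$, so both $e'(b)$ and $e'(w)$ are non-zero. Choose a linear form on the vector space $K(G)\otimes_{\QQ[G]}X$ that vanishes at neither of them, and let $\pi':X\to K(G)$ be its restriction. By Lemma \ref{lem:admissible}, the homomorphism $(\pi'e',\varphi'):L\to K(G)\rtimes G$ is admissible. It is non-trivial on $w$.
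\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:main}
Let $R$ be a subring of $\QQ$. Let $G$ be a free group of rank at least $2$, or more generally any group with a non-abelian free quotient. Then $L^RG$ has no finite subnormal series with residually nilpotent quotients, and
\begin{equation}
\len(G)\geq\omega^\omega.
\end{equation}
\end{theorem}
\begin{proof}
The subgroups $L_{[n]}$ are normal in $L$, and they are $H\ZZ$-local by Lemma \ref{lem:depth}. The group $L_{[0]}=L$ contains the visible element $a$. By Proposition \ref{prop:step} and induction, every $L_{[n]}$ contains a visible element, so it is non-trivial.

The group $F$ is a retract of $G$. Hence $L$ embeds in $L^RG$, and $(L^RG)_{[n]}\neq1$ for all $n$. The $n$-th term of any descending subnormal series of $L^RG$ with residually nilpotent quotients contains $(L^RG)_{[n]}$, which proves the first assertion. Finally, Lemma \ref{lem:depth} gives
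\[1\neq(L^RG)_{[n]}\subseteq\gamma_{\omega^n}(L^RG)\subseteq\gamma^R_{\omega^n}(L^RG).\]
So $\len(G)>\omega^n$ for every $n$.
\end{proof}

\end{document}
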